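\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=red}
\begin{document}
\title{Unique Inner Product for PT-Symmetric Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hamiltonian $H$ with a real and complete eigenspectrum conserves infinitely many positive norms, one for each positive $V$ that obeys $VHV^{-1}=H^{\dagger}$. Here we show that there is exactly one way to choose $V$ for all such Hamiltonians that meets three requirements: a filter that respects the dynamics never amplifies, independent systems have a product norm, and the choice depends only on the energy eigenspaces. The chosen $V$ is fixed by the vanishing of $V\log V$ between eigenstates of equal energy. The result holds in finite and infinite dimensions and for any degeneracy, provided the similarity transformation to a Hermitian form is bounded and has a bounded inverse. We show that the chosen $V$ obeys $(PV)^2=I$ whenever $PHP=H^{\dagger}$, so that the $C$ norm and the phase-corrected $PT$ norm follow from the three requirements. The chosen $V$ continues to exist when there is no such $P$, something that already happens in three dimensions.
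\end{abstract}
\maketitle

\section{Implications of the Freedom in the Metric}

Following the discovery by Bender and Boettcher \cite{BB} that $PT$-symmetric Hamiltonians can have real spectra, several inner products were proposed for them. Bender, Brody and Jones \cite{BBJ} made the indefinite $PT$ norm positive by inserting an operator $C$ that commutes with $H$ and squares to one. Mostafazadeh \cite{Most} worked with a positive operator $V$, the metric, that obeys $VHV^{-1}=H^{\dagger}$. Mannheim \cite{Mann} compared these options and argued that the $V$ norm is the fundamental one, since the theory supplies it, while $C$ is put in by hand and $PV$ need not square to one.

However, conservation in time does not supply a single $V$. It leaves free the norm of every energy eigenstate. One can remove this freedom by specifying an irreducible set of further observables \cite{SGH}. If $PHP=H^{\dagger}$ and the spectrum is nondegenerate one can remove it by postulating $C^2=I$, as a bounded $C$ is then unique \cite{BK}. Krej\v{c}i\v{r}\'{\i}k, Lotoreichik and Znojil \cite{KLZ} proposed instead to minimize the Hilbert-Schmidt norm of $V-I$, and found that the minimizing metric need not exist even for $4\times 4$ matrices, and need not agree with the $C$ norm when it does exist. Our purpose here is to show that consistency between different systems selects one $V$ for each $H$, with no further observables, parity operator or minimum principle being assumed.

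To exhibit the freedom we use the model of \cite{Mann},
\begin{eqnarray}
H=\alpha\sigma_1+i\beta\sigma_2,\qquad P=\sigma_1,\qquad \alpha>\beta>0.
\label{N1}
\end{eqnarray}
With $\tanh 2\theta=\beta/\alpha$ and $S=e^{-\theta\sigma_3}$ we have $SHS^{-1}=(\alpha^2-\beta^2)^{1/2}\sigma_1$, and so the metrics are
\begin{eqnarray}
V=S(a+b\sigma_1)S=ae^{-2\theta\sigma_3}+b\sigma_1,\qquad a>|b|.
\label{N2}
\end{eqnarray}
All of them give positive, time-independent norms, and they disagree about the relative weights of the two eigenstates. Only $a=1$, $b=0$ gives $(PV)^2=I$.

Throughout we consider Hamiltonians of the form
\begin{eqnarray}
H=XhX^{-1}
\label{N3}
\end{eqnarray}
on a separable Hilbert space, where $X$ and $X^{-1}$ are bounded and $h$ is a self-adjoint operator, possibly unbounded, with an orthonormal basis of eigenvectors. In finite dimensions these are all the diagonalizable matrices with real eigenvalues \cite{note}. By a metric for $H$ we mean a bounded positive $V$ with bounded inverse that obeys $e^{iH^{\dagger}t}Ve^{-iHt}=V$. By a rule we mean an assignment of a metric $V(H)$ to every such $H$. We call a rule consistent if it has the following three properties.

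(I) {\it Filters do not amplify.} If $A$ maps the space of $H_1$ into that of $H_2$ and obeys $Ae^{-iH_1t}=e^{-iH_2t}A$ for all $t$, then
\begin{eqnarray}
A^{\dagger}A\leq I\quad\Longrightarrow\quad A^{\dagger}V(H_2)A\leq V(H_1).
\label{N4}
\end{eqnarray}

(II) {\it Independent systems have a product norm:}
\begin{eqnarray}
V(H_1\otimes I+I\otimes H_2)=V(H_1)\otimes V(H_2).
\label{N5}
\end{eqnarray}

(III) {\it Only the eigenspaces matter.} If the real function $f$ is one-to-one on the eigenvalues of $H$, then
\begin{eqnarray}
V(f(H))=V(H).
\label{N6}
\end{eqnarray}

In ordinary quantum mechanics an operator with $A^{\dagger}A\leq I$ describes a process that can lose probability but cannot create it. Condition (I) asks that this remain so in the new norms whenever the process respects the dynamics. It is the only place where the Dirac norm enters, and it must enter somewhere, since any two metrics for $H$ are related by an invertible operator that commutes with $H$. Condition (II) says that the norm of a system is unaffected by a second system to which it is not coupled. Condition (III) reflects the fact that $H$ and $f(H)$ have the same metrics, and it is obeyed by the usual construction of $C$ from the eigenfunctions.

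Our main result is as follows. {\it There is exactly one consistent rule. It assigns to $H$ the unique metric $V_*$ for which}
\begin{eqnarray}
\langle R|V_*\log V_*|R^{\prime}\rangle=0
\label{N7}
\end{eqnarray}
{\it whenever $|R\rangle$ and $|R^{\prime}\rangle$ are eigenstates of $H$ with the same energy. The same is true if rules are defined on finite-dimensional systems only.}

We call a metric that obeys (\ref{N7}) balanced. Such operators are familiar in geometry. They arise from the decomposition of Mostow \cite{Mostow} and its extension to operator algebras by Porta and Recht \cite{PR}, and have been studied as canonical unitarizers \cite{ACS,MS}. They are also instances of the Karcher mean, whose monotonicity is due to Lawson and Lim \cite{LL} (see also \cite{LP}). The construction of $V_*$ is thus a variant of known material, though we give a short direct derivation. What is new is that no other consistent rule exists. This is not implied by the usual axioms for a geometric mean, which have many solutions \cite{ALM}, and the nearest result known to us is a characterization of two-variable geometric means by tensor multiplicativity \cite{FMVW}.

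\section{The Balanced $V$ Norm}

It is convenient to work with the overlaps of the eigenstates in the Dirac norm and in the $V$ norm,
\begin{eqnarray}
G=X^{\dagger}X,\qquad F=X^{\dagger}VX.
\label{N8}
\end{eqnarray}
Let $\Pi_{\lambda}$ project onto the eigenspace of $h$ with eigenvalue $\lambda$, with $\Pi_\lambda=0$ if $\lambda$ is not an eigenvalue, and set
\begin{eqnarray}
{\cal D}(Z)=\sum_{\lambda}\Pi_{\lambda}Z\Pi_{\lambda}.
\label{N9}
\end{eqnarray}
The map ${\cal D}$ preserves operator inequalities. We call $Z$ off-diagonal if ${\cal D}(Z)=0$. A positive, boundedly invertible $V$ is a metric precisely when $F$ commutes with $h$. We say that $B$ intertwines $h_1$ with $h_2$ if $B\Pi^{(1)}_{\lambda}=\Pi^{(2)}_{\lambda}B$ for all $\lambda$, in which case ${\cal D}_1(B^{\dagger}ZB)=B^{\dagger}{\cal D}_2(Z)B$.

Applying (I) to a unitary $U$ and to its inverse gives $V(UHU^{\dagger})=UV(H)U^{\dagger}$. Since $G$ fixes $X$ up to a unitary factor on the left, a consistent rule defines a function $F(h,G)$ for all positive, boundedly invertible $G$. With $A=X_2BX_1^{-1}$ and $F_i=F(h_i,G_i)$, condition (I) states that for every intertwiner $B$
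\begin{eqnarray}
B^{\dagger}G_2B\leq G_1\quad\Longrightarrow\quad B^{\dagger}F_2B\leq F_1,
\label{N10}
\end{eqnarray}
while (II) and (III) become
\begin{eqnarray}
F(h_1\otimes I+I\otimes h_2,G_1\otimes G_2)&=&F_1\otimes F_2,
\label{N11}\\
F(f(h),G)&=&F(h,G).
\label{N12}
\end{eqnarray}
The operator $U=V^{1/2}XF^{-1/2}$ is unitary and obeys $U^{\dagger}V^{-1}U=F^{-1/2}GF^{-1/2}$. If we write
\begin{eqnarray}
G=F^{1/2}e^{Y}F^{1/2},
\label{N13}
\end{eqnarray}
with $Y$ Hermitian, then $X^{\dagger}(V\log V)X=-F^{1/2}YF^{1/2}$. Thus $V$ is balanced if and only if $Y$ is off-diagonal, and we then call $F$ balanced too.

We show first that balanced $F_1$ and $F_2$ obey (\ref{N10}), in any dimension. Let $\tau$ be the norm of $F_2^{1/2}BF_1^{-1/2}$. We need $\tau\leq 1$, so suppose that $\tau>1$. Then $K=F_2^{1/2}BF_1^{-1/2}/\tau$ is an intertwiner of norm one with $K^{\dagger}e^{Y_2}K\leq \tau^{-2}e^{Y_1}$. Since $e^{Y_1}$ is bounded away from zero, there are $\epsilon,\gamma\in(0,1)$ such that
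\begin{eqnarray}
K^{\dagger}e^{Y_2}K+\epsilon(I-K^{\dagger}K)\leq\gamma e^{Y_1}.
\label{N14}
\end{eqnarray}
The logarithm is operator monotone, and obeys the operator Jensen inequality $W^{\dagger}(\log Z)W\leq\log(W^{\dagger}ZW)$ for any isometry $W$ \cite{Bhatia,HP}. We take $Z=e^{Y_2}\oplus\epsilon I$ and $W\psi=K\psi\oplus(I-K^{\dagger}K)^{1/2}\psi$, and obtain
\begin{eqnarray}
K^{\dagger}Y_2K+(\log\epsilon)(I-K^{\dagger}K)\leq Y_1+\log\gamma.
\label{N15}
\end{eqnarray}
Applying ${\cal D}_1$ removes both of the $Y$ terms and leaves $I-K^{\dagger}K\geq\log\gamma/\log\epsilon>0$. This contradicts $\|K\|=1$, and so (\ref{N10}) holds.

On taking $B=I$ and $G_1=G_2$ we see that there is at most one balanced $F$, which we denote by $F_*(h,G)$. Comparison with multiples of the identity shows that $aI\leq G\leq bI$ implies $aI\leq F_*\leq bI$. Also, inverting (\ref{N13}) gives
\begin{eqnarray}
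F_*(h,G^{-1})=F_*(h,G)^{-1}.
\label{N16}
\end{eqnarray}

In finite dimensions $F_*$ exists. To see this we minimize ${\rm tr}\,Y^2$, which equals ${\rm tr}(\log V)^2$, over the positive $F$ that commute with $h$. The sublevel sets are compact, so the minimum is attained. Let $Z$ be Hermitian and commute with $h$. Replacing $F$ by $F^{1/2}e^{2sZ}F^{1/2}$ replaces the eigenvalues of $e^Y$ by those of $e^{-sZ}e^Ye^{-sZ}$, and so changes ${\rm tr}\,Y^2$ by $-4s\,{\rm tr}(ZY)+O(s^2)$. At the minimum we therefore have ${\cal D}(Y)=0$. Existence in infinite dimensions is shown in Sec.~\ref{SecInf}.

Condition (\ref{N12}) holds for $F_*$ because ${\cal D}$ depends only on the eigenspaces. For (\ref{N11}) we note that $G_1\otimes G_2$ and $F_1\otimes F_2$ obey (\ref{N13}) with $Y=Y_1\otimes I+I\otimes Y_2$. Each of these two terms changes the energy of one subsystem and not that of the other, and thus changes the total energy. Hence $Y$ is off-diagonal, even if the combined spectrum has accidental degeneracies. We thus establish that the balanced rule is consistent.

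\section{Analyticity of a Consistent Rule}

In this section and the next all spaces are finite dimensional, and $F(h,G)$ is an arbitrary consistent rule. No smoothness has been assumed for it, and our first task is to show that it is analytic.

If $B$ is an invertible intertwiner, then (\ref{N10}) applied to $B$ and to $B^{-1}$ gives
\begin{eqnarray}
F(h_1,B^{\dagger}GB)=B^{\dagger}F(h_2,G)B.
\label{N17}
\end{eqnarray}
In particular $F$ is homogeneous of degree one in $G$. By (\ref{N10}) it is also monotone in $G$. Hence $e^{-\epsilon}G\leq G^{\prime}\leq e^{\epsilon}G$ implies the same bounds for $F$, and $F$ is continuous.

Next let $F=F(h_1\oplus h_2,G_1\oplus G_2)$. Applying (\ref{N10}) to the projection onto the first summand shows that $F-(F_1\oplus 0)$ is nonnegative. Applying it to the inclusion of that summand shows that the first diagonal block of this difference is nonpositive. That block therefore vanishes, and by nonnegativity so do the off-diagonal blocks. The second summand is treated in the same way, so that
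\begin{eqnarray}
F(h_1\oplus h_2,G_1\oplus G_2)=F_1\oplus F_2.
\label{N18}
\end{eqnarray}
In one dimension (\ref{N12}) makes $F(\lambda,1)$ independent of $\lambda$, and (\ref{N11}) makes it equal to its own square. Hence $F(h,I)=I$ for every $h$. By (\ref{N13}) and (\ref{N17}), the rule will thus coincide with $F_*$ once we show that
\begin{eqnarray}
F(h,e^Y)=I
\label{N19}
\end{eqnarray}
for all Hermitian off-diagonal $Y$.

To obtain analyticity we use Loewner's theorem, in the manner of its several-variable extensions \cite{Palfia,PTD}. Fix a vector $|v\rangle$, a matrix $W\geq 0$, and an $r>0$ with $G-rW>0$, and set
\begin{eqnarray}
\phi(s)=\langle v|F(h,G+sW)|v\rangle,\qquad s>-r.
\label{N20}
\end{eqnarray}
Let $Z$ be a Hermitian matrix of any size with eigenvalues above $-r$. On diagonalizing $Z$ and using (\ref{N17}) and (\ref{N18}), we find that the partial expectation value of $F(h\otimes I,G\otimes I+W\otimes Z)$ in $|v\rangle$ is the matrix $\phi(Z)$. So $Z\leq Z^{\prime}$ implies $\phi(Z)\leq\phi(Z^{\prime})$. By Loewner's theorem \cite{Bhatia}, a nonnegative function with this property has the form
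\begin{eqnarray}
\phi(s)=a+b(s+r)+\int_0^{\infty}\frac{s+r}{s+r+u}\,d\mu(u)
\label{N21}
\end{eqnarray}
with $a,b\geq 0$ and $\mu$ a positive measure. Term by term, $\phi$ is thus holomorphic and bounded by $3\phi(0)$ in the disc $|s|\leq r/2$.

Now choose a basis $W_1,\dots,W_d$ of the Hermitian matrices with every $W_j\geq 0$, and consider $\langle v|F(h,G+\sum s_jW_j)|v\rangle$ on the cube $|s_j|\leq r/4$, with $r$ small. By (\ref{N21}) this function extends in each $s_j$ separately to the disc $|s_j|\leq r/2$, with a bound $M$ that is uniform in the other, real, variables. We follow Bernstein's argument and expand it in products of Chebyshev polynomials in the $4s_j/r$. The standard estimate for Chebyshev coefficients \cite{Tref} bounds the coefficient of order $(k_1,\dots,k_d)$ by $2^dM\,2^{-k_j}$ for each $j$, and hence by $2^dM\,2^{-(k_1+\dots+k_d)/d}$. The series therefore converges uniformly in a complex neighborhood of the cube, and by continuity it equals the function on the cube. We thus establish that $F(h,G)$ is real analytic in $G$.

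\section{Uniqueness of the $V$ Norm}

Suppose that (\ref{N19}) fails. By analyticity there is then a smallest $m\geq 1$ such that, for some $h$, the Taylor series in $Y$ has a nonzero term of degree $m$. For every $h$ we can write
\begin{eqnarray}
F(h,e^Y)=I+\delta_h(Y)+O(\|Y\|^{m+1}),
\label{N22}
\end{eqnarray}
where $\delta_h$ is a homogeneous polynomial of degree $m$ whose values commute with $h$. We shall express $\delta_h$ as a sum over paths, and then show that all of its coefficients vanish.

We extend $\delta_h$ as a holomorphic polynomial to all complex off-diagonal $Y$, and suppress the subscript. Polynomial identities survive this extension. Thus $\delta$ respects direct sums by (\ref{N18}), and (\ref{N11}) gives
\begin{eqnarray}
\delta(Y_1\otimes I+I\otimes Y_2)=\delta(Y_1)\otimes I+I\otimes\delta(Y_2).
\label{N23}
\end{eqnarray}
By (\ref{N17}), $\delta(BYB^{-1})=B\delta(Y)B^{-1}$ when $B=e^{iZ}$ and $Z$ is Hermitian and commutes with $h$. Both sides are entire in $Z$, so this holds for every invertible $B$ that commutes with $h$.

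Two consequences follow, by arguments that are standard in noncommutative function theory \cite{KVV}. First, for any intertwiner $B$,
\begin{eqnarray}
BY_1=Y_2B\quad\Longrightarrow\quad B\delta(Y_1)=\delta(Y_2)B.
\label{N24}
\end{eqnarray}
Indeed, the invertible matrix $\left(\begin{smallmatrix}I&B\\0&I\end{smallmatrix}\right)$ commutes with $h_2\oplus h_1$ and $Y_2\oplus Y_1$, and hence with $\delta(Y_2)\oplus\delta(Y_1)$. Second, with $h\otimes I$ as the Hamiltonian,
\begin{eqnarray}
\delta(Y\otimes Z)=\delta(Y)\otimes Z^m.
\label{N25}
\end{eqnarray}
This holds for diagonal $Z$ by homogeneity and direct sums, for diagonalizable $Z$ by similarity, and for all $Z$ by continuity.

Call a real sequence $x=(x_0,\dots,x_m)$ a walk if its steps $x_p-x_{p-1}$ are all nonzero. Let $N$ be the shift $|k\rangle\mapsto|k+1\rangle$ on the span of $|0\rangle,\dots,|m\rangle$, with $N|m\rangle=0$, and set
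\begin{eqnarray}
c(x)=\langle m|\delta_h(N)|0\rangle,\qquad h={\rm diag}(x_0,\dots,x_m).
\label{N26}
\end{eqnarray}
For a general $h$, with eigenbasis $|a\rangle$ and eigenvalues $\lambda_a$, we claim that
\begin{eqnarray}
\langle b|\delta(Y)|a\rangle=\sum c(\lambda_{a_0},\dots,\lambda_{a_m})\,Y_{a_ma_{m-1}}\cdots Y_{a_1a_0},~~
\label{N27}
\end{eqnarray}
where the sum is over the paths $(a_0,\dots,a_m)$ from $a_0=a$ to $a_m=b$ along which the energy changes at every step.

To prove (\ref{N27}) we introduce an auxiliary space with an orthonormal basis $|\pi\rangle$, labeled by the paths $\pi=(a_0,\dots,a_k)$ of this kind that start at $a$ and have $0\leq k\leq m$. We give $|\pi\rangle$ the energy $\lambda_{a_k}$. We let $\hat{Y}|\pi\rangle$ be the sum of all one-step extensions of $\pi$, and zero if $k=m$. If $w(\pi)$ is the product of the entries of $Y$ along $\pi$, the intertwiner
\begin{eqnarray}
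B|\pi\rangle=w(\pi)\,|a_k\rangle\otimes|k\rangle
\label{N28}
\end{eqnarray}
obeys $B\hat{Y}=(Y\otimes N)B$. Writing $|o\rangle$ for the path with no steps, we obtain from (\ref{N24}) and (\ref{N25})
\begin{eqnarray}
\delta(Y)|a\rangle\otimes|m\rangle=B\delta(\hat{Y})|o\rangle.
\label{N29}
\end{eqnarray}
Now fix a path $\pi$ with $m$ steps. The map that sends its initial segment with $k$ steps to $|k\rangle$, and all other paths to zero, intertwines the energies with ${\rm diag}(\lambda_{a_0},\dots,\lambda_{a_m})$ and $\hat{Y}$ with $N$. So (\ref{N24}) gives $\langle\pi|\delta(\hat{Y})|o\rangle=c(\lambda_{a_0},\dots,\lambda_{a_m})$, and the $|m\rangle$ component of (\ref{N29}) is (\ref{N27}).

The coefficients $c$ have three properties. First, $c(x)=0$ unless $x_0=x_m$, since $\delta$ commutes with $h$. This already excludes $m=1$. Second, by (\ref{N12}), $c(x)$ depends only on the pattern of $x$, that is, on which of its entries are equal. For the third we use (\ref{N23}) with $h_1={\rm diag}(u_0,\dots,u_{m-1})$ and $h_2={\rm diag}(0,\Delta)$, where consecutive $u_k$ differ and $\Delta\neq 0$, and with $Y_1$ and $Y_2$ the corresponding shifts. The right-hand side has no matrix element from $|0\rangle\otimes|0\rangle$ to $|m-1\rangle\otimes|1\rangle$. Evaluating the left-hand side with (\ref{N27}) gives
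\begin{eqnarray}
\sum_{k=0}^{m-1}c(u_0,\dots,u_k,u_k+\Delta,\dots,u_{m-1}+\Delta)=0.~
\label{N30}
\end{eqnarray}
This is a shuffle relation of the kind introduced by Ree \cite{Ree}. It says that if we remove one step from a walk and reinsert it in each of the $m$ possible places, the coefficients sum to zero.

We now show that these three properties force $c=0$. Call a value a singleton if it occupies exactly one of the positions $0,\dots,m$. Among the walks with $c\neq 0$ we keep those with the largest number of distinct values, and among them we choose a walk $x$ with the fewest singletons. Since only its pattern matters, we can take its values to be powers of two. We shall find a step of $x$ for which every reinsertion has
\begin{itemize}
\item[(a)] the same pattern as $x$, or
\item[(b)] more distinct values than $x$, or
\item[(c)] equally many values and fewer singletons.
\end{itemize}
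Walks of types (b) and (c) have $c=0$, and $x$ itself is of type (a). Then (\ref{N30}) says that a positive multiple of $c(x)$ vanishes, which is the desired contradiction.

Consider the step $\Delta=x_p-x_{p-1}$. Moving it to the right across the interval of positions $[p,q]$, with $q>p$, puts $x_p-\Delta,\dots,x_q-\Delta$ in the positions $p-1,\dots,q-1$ and changes nothing else. Let ${\cal B}$ be the set of values of $x$ in $[p,q]$, and let ${\cal R}$ be the set of its values at positions $\leq p-1$ or $\geq q$. The values of the new walk form the set ${\cal R}\cup({\cal B}-\Delta)$. A sum of two powers of two determines its summands, and so $b-\Delta=r$ with $b\in{\cal B}$ and $r\in{\cal R}$ requires $b=x_p$ and $r=x_{p-1}$. Hence the number of distinct values changes by
\begin{eqnarray}
\big(|{\cal R}|+|{\cal B}|-1\big)-|{\cal R}\cup{\cal B}|=|{\cal R}\cap{\cal B}|-1.
\label{N31}
\end{eqnarray}
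Since $x_q$ lies in both sets, the move is of type (b) unless ${\cal R}\cap{\cal B}=\{x_q\}$, in which case we call it neutral. A move to the left across $[q,p-1]$, with $q<p-1$, is the mirror image. Here ${\cal B}$ is the set of values in $[q,p-1]$ and is shifted by $+\Delta$, ${\cal R}$ is the set of values at positions $\leq q$ or $\geq p$, and the move is again of type (b) unless ${\cal R}\cap{\cal B}=\{x_q\}$. A neutral move across an interval that contains no repeated value merely replaces singletons by new singletons, and so is of type (a).

Call an interval $[i,j]$ a knot if some value is repeated in it, and if for one of its end values $\xi\in\{x_i,x_j\}$ no value of the interval other than $\xi$ occurs outside it. The interval $[0,m]$ is a knot since $x_0=x_m$. The interval crossed in a neutral move is a knot, with $\xi=x_q$, unless it contains no repeated value. We take a shortest knot $[i,j]$ and distinguish two cases.

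In the first case some value $\zeta\neq\xi$ occurs twice in $[i,j]$, and we choose any step between the two occurrences. A neutral move of this step either stops before it reaches the occurrence on its side, or else has $\zeta\in{\cal R}\cap{\cal B}$ and thus $x_q=\zeta$. Since $\zeta$ does not occur outside $[i,j]$, in either event $q$ lies in $[i,j]$. The crossed interval is then shorter than $[i,j]$ and cannot be a knot. All neutral moves are therefore of type (a).

In the second case $\xi$ is the only value that is repeated in $[i,j]$. Two successive occurrences of $\xi$ then bound a knot. By minimality $x_i=x_j=\xi$, and $x_{i+1},\dots,x_{j-1}$ are singletons, with $j\geq i+2$. We choose the last step, $p=j$. A neutral move to the left with $q\geq i$ crosses no repeated value and is of type (a). For every other move $\xi$ lies in both ${\cal B}$ and ${\cal R}$, so that neutrality requires $x_q=\xi$. The crossed interval then contains $\xi$ at least twice, and after the move $\xi$ still occupies at least two positions ($i$ and $q$ for a move to the right, $q$ and $j$ for a move to the left). In a move to the right the shifted copies of $\xi$ land on the value $x_{j-1}$, which ceases to be a singleton. In a move to the left the singleton $x_{j-1}$ is shifted onto $\xi$, while the shifted copies of $\xi$ form a new repeated value. All other values, shifted or not, keep their multiplicities. Either way one singleton is lost, and the move is of type (c).

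In both cases we have found the required step. Hence $c=0$, and by (\ref{N27}) every $\delta_h$ vanishes, contrary to the choice of $m$. We thus establish (\ref{N19}), and with it that every consistent rule coincides with the balanced one in finite dimensions. We note that the argument has used (II) only with a second system of at most two levels.

\section{The Infinite-Dimensional Case}
\label{SecInf}

No continuity assumption is needed to pass to infinite dimensions, since (I) controls the limit from both sides. Let $aI\leq G\leq bI$ with $a>0$. We choose an orthonormal eigenbasis of $h$, let $J_n$ be the inclusion of the span of its first $n$ vectors, and let $h_n$ be the restriction of $h$ to this span. We set
\begin{eqnarray}
G_n=J_n^{\dagger}GJ_n,\qquad F_n=F_*(h_n,G_n).
\label{N32}
\end{eqnarray}
If $J$ is the inclusion of the $n$th span in the next one, (\ref{N10}) gives $J^{\dagger}F_{n+1}J\leq F_n$. This states that $F_{n+1}^{1/2}JF_n^{-1/2}$ has norm at most one, and on taking the adjoint we obtain $JF_n^{-1}J^{\dagger}\leq F_{n+1}^{-1}$. The operators $J_nF_n^{-1}J_n^{\dagger}$ thus increase with $n$, and lie between $J_nJ_n^{\dagger}/b$ and $I/a$. They converge strongly to an operator $F_{\infty}^{-1}$ that commutes with $h$ and lies between $I/b$ and $I/a$.

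If we extend $F_n$ and $G_n$ by the identity on the orthogonal complement, they converge strongly to $F_{\infty}$ and $G$, and their spectra stay in a fixed compact subset of $(0,\infty)$. Products and continuous functions preserve strong convergence of such operators. Hence the operators $Y_n$ of (\ref{N13}) converge strongly to $\log(F_{\infty}^{-1/2}GF_{\infty}^{-1/2})$, and this limit is off-diagonal because every $Y_n$ is. So $F_*(h,G)$ exists and
\begin{eqnarray}
J_nF_n^{-1}J_n^{\dagger}\rightarrow F_*(h,G)^{-1}
\label{N33}
\end{eqnarray}
strongly.

Now let $F=F(h,G)$ be given by any consistent rule, which we know to be the balanced one in finite dimensions. With $B=J_n$ in (\ref{N10}) we obtain $J_n^{\dagger}FJ_n\leq F_n$, and in the limit $F\leq F_*(h,G)$. For the opposite bound we use
\begin{eqnarray}
J_n(J_n^{\dagger}G^{-1}J_n)^{-1}J_n^{\dagger}\leq G,
\label{N34}
\end{eqnarray}
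which holds because multiplying its left-hand side by $G^{-1/2}$ on both sides gives an orthogonal projection. With $B=J_n^{\dagger}$, (\ref{N10}) and (\ref{N16}) then give
\begin{eqnarray}
J_nF_*(h_n,J_n^{\dagger}G^{-1}J_n)^{-1}J_n^{\dagger}\leq F.
\label{N35}
\end{eqnarray}
By (\ref{N33}), applied to $G^{-1}$, the left-hand side tends to $F_*(h,G^{-1})^{-1}=F_*(h,G)$. Thus $F=F_*(h,G)$, and the proof of the main result is complete.

\section{Status of the $PT$ Norm and the $C$ Operator}

Neither $P$ nor $T$ has appeared in the derivation, and we now see what the result implies for them. If $U$ is unitary or antiunitary, then $UV_*U^{-1}$ is a balanced metric for $UHU^{-1}$. Also, the eigenstates of $H^{\dagger}$ are the $V_*|R\rangle$, and $V_*^{-1}$ is a metric for $H^{\dagger}$ that is balanced by (\ref{N7}). Since balanced metrics are unique, we have
\begin{eqnarray}
V_*(UHU^{-1})&=&UV_*(H)U^{-1},
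\nonumber\\
V_*(H^{\dagger})&=&V_*(H)^{-1}.
\label{N36}
\end{eqnarray}
In particular $V_*$ commutes with every antiunitary symmetry of $H$. If $H$ is $PT$ symmetric then so is its Hermitian partner $V_*^{1/2}HV_*^{-1/2}$.

Suppose now that $P=P^{\dagger}=P^{-1}$ and $PHP=H^{\dagger}$. The two relations in (\ref{N36}) combine to give $PV_*P=V_*^{-1}$. With $C=PV_*$ we therefore obtain
\begin{eqnarray}
[C,H]=0,\qquad C^2=I,\qquad PC=V_*>0.
\label{N37}
\end{eqnarray}
Thus although $(PV)^2=I$ fails for a general metric, as noted in \cite{Mann}, it always holds for the consistent one. The condition $C^2=I$ of \cite{BBJ} is a consequence of (I), (II) and (III). If levels with opposite signs of the $PT$ norm are degenerate there are many solutions to (\ref{N37}) \cite{BK}, and the rule picks out one of them.

Since $C$ is self-adjoint in the $V_*$ norm, we can choose a $V_*$-orthonormal basis of eigenstates with $C|R_n\rangle=\eta_n|R_n\rangle$ and $\eta_n=\pm 1$. When $P$ is space reflection we then have
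\begin{eqnarray}
\langle R_n|V_*|R_k\rangle=\eta_n\int dx\,\psi_n^*(-x)\psi_k(x)=\delta_{n,k},
\label{N38}
\end{eqnarray}
which is the phase-corrected $PT$ norm of \cite{Mann}. The hypothesis $PHP=H^{\dagger}$ cannot be dropped here. If the integrals in (\ref{N38}) vanish for all pairs of different energies, then $X^{\dagger}PX$ commutes with $h$, and this is the statement that $PHP=H^{\dagger}$. So the three norms agree when $PHP=H^{\dagger}$, and otherwise only the $V_*$ norm is available.

For the model (\ref{N1}) the choice $a=1$, $b=0$ gives $\log V=-2\theta\sigma_3$, whose expectation values vanish in the eigenstates of $\sigma_1$. It is therefore the balanced metric, and is the one that was used in \cite{Mann}.

\section{A Three-Dimensional Example}

In \cite{Mann} the absence of a suitable $P$ was attributed to the non-normalizable states of infinite-dimensional spaces. However, it already occurs for $3\times 3$ matrices. We take any three distinct energies and set
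\begin{eqnarray}
G=\begin{pmatrix}1&g&g\\ g&1&g\\ g&g&1\end{pmatrix},\qquad H=G^{1/2}hG^{-1/2},
\label{N39}
\end{eqnarray}
with $0<g<1$ and $h$ diagonal. This $H$ is real and so has an antilinear symmetry. The diagonal elements of $\log G$ are all equal, so that $F_*=(\det G)^{1/3}I$ and
\begin{eqnarray}
V_*=(\det G)^{1/3}G^{-1}.
\label{N40}
\end{eqnarray}
With $\kappa=[(1+2g)/(1-g)]^{1/3}>1$, the eigenvalues of $V_*$ are $\kappa$, $\kappa$ and $\kappa^{-2}$. Hence $V_*$ is not unitarily equivalent to $V_*^{-1}$, and by (\ref{N36}) no unitary operator at all can map $H$ to $H^{\dagger}$. There is then no $C$ norm, while (\ref{N40}) still provides the unique consistent inner product. (Reducing $H$ to blocks of dimension at most two does not help, since this takes a nonunitary transformation, which does not preserve $P=P^{\dagger}$.)

\section{The Need for All Three Conditions}

Finally, we show that in finite dimensions none of the three conditions follows from the other two. For comparison we note that a two-level system with diagonal nondegenerate $h$ and $G=I+g\sigma_1$ has $F_*=(1-g^2)^{1/2}I$.

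If we give up (II) we can take $F={\cal D}(G)$. This is the time average of the Dirac norm, the classical construction of Sz.-Nagy \cite{SzN}. It obeys (\ref{N10}) and (\ref{N12}), and gives $F=I$ for the two-level system.

If we give up (III) we can orthogonalize in order of increasing energy, taking the norm of an eigenstate to be its Dirac distance from the span of the eigenstates of lower energy. A filter maps this span into the corresponding span and cannot increase distances, so (I) holds. In a suitable orthonormal basis $X$ is block triangular and $F={\cal D}(X)^{\dagger}{\cal D}(X)$. The product $X_1\otimes X_2$ is then block triangular in the total energy, with diagonal part ${\cal D}(X_1)\otimes{\cal D}(X_2)$, so (II) holds. For the two-level system this rule gives $F={\rm diag}(1,1-g^2)$, with the lower level first.

If we give up (I) we can multiply $V_*$ by the number $\exp[{\rm tr}(\log V_*)^2/n]$, where $n$ is the dimension. The exponent is additive for independent systems because ${\rm tr}\log V_*=0$, and so (II) and (III) still hold.

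Each of these rules differs from $V_*$ and so must violate the remaining condition. When all three conditions are imposed the Hamiltonian determines its inner product completely, and that inner product is the one given by (\ref{N7}).

\end{document}
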